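# New Perfect Polyphase Sequences with Small Alphabets: Counterexamples to Mow's Conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Perfect polyphase sequences are widely used for synchronization, channel estimation and radar. Mow conjectured in the 1990s that a perfect sequence of length $N$ over the $n$-th roots of unity can exist only if $p^{\lceil a/2\rceil}$ divides $n$ whenever a prime power $p^a$ divides $N$. In this paper, we disprove the conjecture by interleaving spectrally constrained sequences whose admissible carriers partition the spectrum. Our smallest examples are a 150-phase sequence of length 400 and a 48-phase sequence of length 432. More generally, the power of any prime in $N$ can be arbitrarily large while that prime divides $n$ only once, and any odd prime can divide $N$ twice without dividing $n$. We also prove that the conjectured condition does hold at primes dividing $N$ exactly once. This decides the condition at every prime power other than 4 and 8.

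## I. Introduction

### A. Background

A periodic sequence is *perfect* if all its out-of-phase autocorrelations vanish. It is *$n$-phase* if its entries are $n$-th roots of unity. Small alphabets simplify waveform generation, so it is natural to ask which pairs $(N,n)$ of length and alphabet size can occur. Equivalently, one asks when a circulant Butson Hadamard matrix of order $N$ over the $n$-th roots of unity exists.

The classical constructions are those of Heimiller and Frank–Zadoff [1], Chu [2], Milewski [3] and Popović [4]. Mow [5] unified them and, supported by exhaustive searches, conjectured that his construction gives all perfect polyphase sequences. This led him to the following statement, in which $v_p$ is the $p$-adic valuation.

***Conjecture 1** (Mow [5]; see also [6]–[8]).* A perfect $n$-phase sequence of length $N$ exists if and only if, for every prime $p\mid N$,
$$
v_p(n)\ge\lceil v_p(N)/2\rceil,\qquad\text{and } 4\mid n \text{ if } p=2 \text{ and } v_2(N)=1. \tag{1}
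$$

Sufficiency follows from Mow's construction. Necessity has been studied by the character methods originating with Turyn [9]. Duc and Schmidt [7] proved it when $N$ is a prime power, and Duc [8] excluded many further pairs. To our knowledge, no counterexample has been reported.

### B. Motivations and Contributions

Our starting point is the design of spectrally constrained sequences (SCSs) by Ye, Zhou, Liu, Tang and Fan [10]. They arrange a sequence as an array and place one tone on each column. Each carrier then sees at most one column, so the spectrum is flat on the carriers in use and zero elsewhere.

We use this mechanism to assemble a spectrum without holes. A tone is now shared by a whole set of positions, and that set supports a sparse perfect sequence. The sparse sequence is in turn a sum of SCSs with complementary admissible carriers. These SCSs need no roots of unity of high $p$-power order, because most of their energy comes from finite-field sequences whose period and alphabet size are prime to $p$. The remaining task is an exact tiling problem, which we solve. The results are as follows.

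1. Condition (1) holds at $p$ whenever $v_p(N)=1$. Hence Conjecture 1 is true for squarefree lengths (*Theorem 1*).
2. For every odd prime $p$, there is a perfect $p(p+1)^2$-phase sequence of length $p^3(p+1)^2$ (*Theorem 2*). Hence Conjecture 1 is false.
3. For every odd prime $p$, there is a perfect sequence with $v_p(N)=2$ and $p\nmid n$ (*Theorem 3*).
4. For every prime $p$ and every $a\ge3$, there is a perfect sequence with $v_p(N)=a$ and $v_p(n)=1$, except that $v_2(n)=2$ when $p=2$ and $a$ is odd (*Theorem 4*).

Two further ingredients are borrowed. Adding blocks with disjoint character supports is a standard device for difference sets and perfect ternary arrays [11], [12]. The finite-field sequences in *Lemma 2* are classical [13], [14].

### C. Organization

Section II fixes notation and presents the interleaving lemma and the finite-field sequences. Section III proves the necessary condition. Section IV gives a direct counterexample. Section V turns it into a general framework, which Section VI applies to two further families. Section VII concludes the paper.

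## II. Preliminaries

We use the following notation.

- $\omega_n=e^{2\pi\sqrt{-1}/n}$, and $\mu_n$ is the group of $n$-th roots of unity.
- $\langle y\rangle_m\in\{0,\dots,m-1\}$ is the residue of $y$ modulo $m$.
- For coprime $u$ and $m$, a function on $\mathbb Z_u\times\mathbb Z_m$ is identified with a sequence of length $um$ by the Chinese remainder theorem.
- The discrete Fourier transform (DFT) is unnormalized:
$$
\hat\phi(\xi,k)=\sum_{x,s}\phi(x,s)\,\omega_u^{-\xi x}\omega_m^{-ks}.
$$

### A. Sparse Perfect Sequences

***Definition 1.*** A sequence is *sparse* if each entry is zero or a root of unity. Its *weight* is the size of its support.

A sequence is perfect exactly when its DFT has constant modulus. By Parseval's identity, a sparse perfect sequence $\phi$ of weight $w$ satisfies $|\hat\phi|^2=w$. A perfect sequence on a subgroup remains perfect when it is extended by zeros or translated.

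### B. Interleaving Technique

***Lemma 1.*** Let $\gcd(u,m)=1$. Suppose that the supports of sparse perfect sequences $\phi_0,\dots,\phi_{m-1}$, each of weight $u$ and with nonzero entries in $\mu_h$, partition $\mathbb Z_u\times\mathbb Z_m$. On $\mathbb Z_u\times\mathbb Z_{m^2}$, define
$$
c(x,y)=\sum_{b=0}^{m-1}\phi_b(x,\langle y\rangle_m)\,\omega_{m^2}^{by}. \tag{2}
$$
Then $c$ is a perfect $\operatorname{lcm}(h,m^2)$-phase sequence of length $um^2$.

*Proof.* At each position exactly one term of (2) is nonzero, so $c$ has the stated alphabet. Write $y=s+mt$ and $k=b_0+mk'$ with $0\le s,t,b_0,k'<m$. Then
$$
\hat c(\xi,k)=\sum_{b}\sum_{x,s}\phi_b(x,s)\,\omega_u^{-\xi x}\omega_{m^2}^{(b-k)s}\sum_{t=0}^{m-1}\omega_m^{(b-k)t}=m\,\hat\phi_{b_0}(\xi,k').
$$
Hence $|\hat c|^2=um^2$ everywhere. ∎

The $b$-th term of (2) is an SCS whose admissible carriers are those with $k\equiv b\pmod m$. In [10], each tone occupies a single column. Here the supports of the $\phi_b$ may have any shape.

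### C. Sequences from Finite Fields

***Lemma 2*** (cf. [13], [14]). Let $q$ be a prime power and let $\kappa>1$ divide $q-1$. Let $r\in\{2,3\}$ and $v=(q^r-1)/(q-1)$. There is a sparse perfect sequence $g$ on $\mathbb Z_v$ of weight $q^{r-1}$, with nonzero entries in $\mu_{\kappa v}$, such that:

1. if $r=2$, then $g$ vanishes only at $0$;
2. if $r=3$, then the zero set of $g$ is a $(q^2+q+1,q+1,1)$ cyclic difference set.

*Proof.* Let $\gamma$ generate $\mathbb F_{q^r}^*$, and let $\mathrm{Tr}$ be the trace to $\mathbb F_q$. Define a character $\eta$ of $\mathbb F_q^*$ by $\eta(\gamma^v)=\omega_\kappa$, and put $\eta(0)=0$. The function
$$
g(t)=\eta(\mathrm{Tr}\,\gamma^t)\,\omega_{\kappa v}^{-t}
$$
has period $v$.

Fix a frequency $k$, and let $\lambda$ be the character of $\mathbb F_{q^r}^*$ with $\lambda(\gamma)=\omega_{\kappa v}\omega_v^k$. Its restriction to $\mathbb F_q^*$ is $\eta$. Hence $\eta(\mathrm{Tr}\,z)\bar\lambda(z)$ is constant on cosets of $\mathbb F_q^*$, and
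$$
\hat g(k)=\sum_{\mathrm{Tr}\,z=1}\bar\lambda(z).
$$
Let $\psi$ be a nontrivial additive character of $\mathbb F_q$, and group the terms of a Gauss sum by trace. The terms of trace zero cancel because $\eta$ is nontrivial. This gives
$$
\sum_{z\ne0}\bar\lambda(z)\psi(\mathrm{Tr}\,z)=\hat g(k)\sum_{w\in\mathbb F_q^*}\bar\eta(w)\psi(w).
$$
The two Gauss sums have squared moduli $q^r$ and $q$, so $|\hat g(k)|^2=q^{r-1}$.

For $r=2$, the kernel of the trace gives a single zero, which we translate to $0$. For $r=3$, it gives Singer's difference set [15]. ∎

The integer $\kappa v$ divides $q^r-1$, so it is prime to $q$.

## III. A Necessary Condition on the Alphabet

We first identify the part of Conjecture 1 that is true.

***Theorem 1.*** Suppose that a perfect $n$-phase sequence of length $N$ exists and that $v_p(N)=1$. Then $p\mid n$ if $p$ is odd, and $4\mid n$ if $p=2$. In particular, Conjecture 1 holds for all squarefree $N$.

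*Proof.* Assume the contrary. Write $N=pM$ and regard the sequence $c$ as a function on $\mathbb Z_p\times\mathbb Z_M$. The prime $p$ is unramified in $\mathbb Q(\omega_n,\omega_M)$. Let $R$ be the localization of the ring of integers of this field at a prime above $p$. Then $R$ is a discrete valuation ring with maximal ideal $pR$.

Fix $k\in\mathbb Z_M$ and put $E_x(k)=\sum_y c(x,y)\omega_M^{-ky}$. In the ring $R'=R[z]/(z^p-1)$, consider
$$
E(z)=\sum_x E_x(k)z^x,\qquad E^*(z)=\sum_x\overline{E_x(k)}\,z^{-x}.
$$
Since $c$ is perfect, $EE^*=N$ at every $p$-th root of unity, and hence in $R'$.

The product $E(1)E^*(1)=N$ has valuation one, so one of its factors is a unit of $R$. The ring $R'$ is finite over $R$, and $z^p-1\equiv(z-1)^p\pmod p$. Thus $R'$ is local with maximal ideal $(p,z-1)$, and one of $E,E^*$ is invertible in $R'$. The other is then a multiple of $N$, so all its coefficients lie in $pR$.

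It follows that $E_0(k)\overline{E_0(k)}\in pR$ for every $k$. However, Parseval's identity gives
$$
\sum_{k\in\mathbb Z_M}E_0(k)\overline{E_0(k)}=M^2\notin pR,
$$
a contradiction. ∎

## IV. Proposed Direct Construction

***Construction 1.*** Let $p$ be an odd prime and $m=p+1$. Let $g$ be the sequence on $\mathbb Z_m$ given by *Lemma 2* with $(q,r,\kappa)=(p,2,2)$. Write $x\in\mathbb Z_{p^3}$ as $x_0+px_1+p^2x_2$ with $0\le x_i<p$. For $y\in\mathbb Z_{m^2}$, put $s=\langle y\rangle_m$ and define
$$
c(x,y)=\begin{cases}
\omega_p^{x_1^2}\,\omega_{m^2}^{x_0y}, & s=0;\\
g(s)\,\omega_p^{x_1x_2}\,\omega_{m^2}^{x_0y}, & s\ne0,\ x_1\ne0;\\
g(s)\,\omega_p^{x_0x_2}\,\omega_{m^2}^{py}, & s\ne0,\ x_1=0.
\end{cases} \tag{3}
$$

***Theorem 2.*** The sequence in *Construction 1* is a perfect $p(p+1)^2$-phase sequence of length $p^3(p+1)^2$. It violates (1) at $p$.

*Proof.* Formula (3) has the form (2), where $\phi_b$ collects the positions carrying the tone $\omega_{m^2}^{by}$, $0\le b\le p$. The nonzero entries of $\phi_b$ lie in $\mu_{2mp}$, and $2m\mid m^2$. By *Lemma 1*, it suffices to show that $|\hat\phi_b|^2=p^3$.

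*Case 1:* $b<p$. Here $x_0=b$. The positions with $s=0$ contribute
$$
\sum_{x_1,x_2}\omega_p^{x_1^2}\,\omega_{p^3}^{-\xi(b+px_1+p^2x_2)}
$$
to $\hat\phi_b(\xi,k)$. This vanishes unless $p\mid\xi$. If $p\mid\xi$, it is a phase times $p$ times a quadratic Gauss sum, so it has modulus $p^{3/2}$.

For each $j\ne0$, the positions with $s\ne0$ and $x_1=j$ contribute a phase times
$$
\hat g(k)\sum_{x_2}\omega_p^{(j-\xi)x_2}. \tag{4}
$$
This has modulus $p^{3/2}$ if $\xi\equiv j\pmod p$, and it vanishes otherwise. Thus exactly one contribution survives for each $\xi$.

*Case 2:* $b=p$. Here $x_1=0$ and $s\ne0$. For each $j\in\mathbb Z_p$, the positions with $x_0=j$ contribute a phase times (4). Again exactly one contribution survives.

Finally, $v_p(N)=3$ and $v_p(n)=1<\lceil3/2\rceil$. ∎

***Example 1.*** For $p=3$, one may take $g=(0,\omega_8,1,\omega_8^3)$. For $0\le i<432$, put
$$
\langle i\rangle_{27}=x_0+3x_1+9x_2,\qquad y=\langle i\rangle_{16},\qquad s=\langle i\rangle_4,
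$$
and let $(\delta_1,\delta_2,\delta_3)=(6,0,18)$. Set $c_i=\omega_{48}^{\epsilon_i}$, where
$$
\epsilon_i=\begin{cases}
16x_1^2+3x_0y, & s=0;\\
\delta_s+16x_1x_2+3x_0y, & s\ne0,\ x_1\ne0;\\
\delta_s+16x_0x_2+9y, & s\ne0,\ x_1=0.
\end{cases}
$$
This is a perfect 48-phase sequence of length 432. Conjecture 1 would require the alphabet size to be a multiple of 36.

***Remark 1.*** Let $\gcd(M,6)=1$, and multiply *Example 1* by a Zadoff–Chu sequence of length $M$. The product is a perfect $48M$-phase sequence of length $432M$. Hence Conjecture 1 fails for a positive proportion of all lengths. Mow's stronger conjecture, that his construction gives all perfect polyphase sequences, fails with it.

## V. Proposed Framework Based on Spectral Bands

Fix a prime $p$, an exponent $a$, and an integer $m$ prime to $p$. Let $X=\mathbb Z_{p^a}\times\mathbb Z_m$.

***Definition 2.*** Let $\mathcal B\subseteq\mathbb Z_{p^a}$. A *piece with band* $\mathcal B$ is a sparse sequence $\phi$ on $X$ such that
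$$
|\hat\phi(\xi,k)|^2=\begin{cases}p^a,&\xi\in\mathcal B;\\0,&\xi\notin\mathcal B.\end{cases}
$$
The piece is *full* if $\mathcal B=\mathbb Z_{p^a}$.

A piece is thus an SCS with uniform power on its admissible carriers. The framework consists of three steps.

- **Form pieces.** Suppose that a sparse sequence $\alpha$ on $\mathbb Z_{p^a}$ has $|\hat\alpha|^2=\rho$ on $\mathcal B$ and $\hat\alpha=0$ elsewhere. Let $g$ be a sparse perfect sequence on $\mathbb Z_m$ of weight $p^a/\rho$. Then every translate of $\alpha(x)g(s)$ is a piece with band $\mathcal B$.
- **Join pieces.** A sum of pieces with disjoint supports and disjoint bands is a piece. Its band is the union of their bands.
- **Interleave.** A full piece is perfect of weight $p^a$. If the supports of full pieces partition $X$, there are exactly $m$ of them. *Lemma 1* then gives a perfect polyphase sequence of length $p^am^2$.

Let $P_d=\{p^{a-d}t:t\in\mathbb Z_{p^d}\}$ be the subgroup of order $p^d$. We use the bands
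$$
\mathcal B_d=\{\xi:\xi\equiv0\bmod p^d\},\qquad \mathcal B_{d,j}=\{\xi:\xi\equiv jp^{d-1}\bmod p^d\},
$$
where $d\ge1$ and $j\in\mathbb Z_p$ in the second definition. Thus $\mathcal B_0=\mathbb Z_{p^a}$ and $\mathcal B_{d,0}=\mathcal B_d$. The $p$ bands $\mathcal B_{d,j}$ partition $\mathcal B_{d-1}$.

***Lemma 3.*** Let $d\ge1$. Let $\alpha$ be zero outside $P_d$, and let its value at $p^{a-d}t$ be as listed below. Then $|\hat\alpha|^2=\rho$ on the listed band, and $\hat\alpha=0$ elsewhere.

| | Value of $\alpha$ | Condition | $\rho$ | Band |
|---|---|---|---|---|
| (i) | $\omega_p^{jt}$ | none | $p^{2d}$ | $\mathcal B_{d,j}$ |
| (ii) | $\omega_p^{t^2}$ ($p$ odd), $\omega_4^{t^2}$ ($p=2$) | none | $p^{2d-1}$ | $\mathcal B_{d-1}$ |
| (iii) | Legendre symbol $\left(\frac tp\right)$ | $p$ odd, $d=1$ | $p$ | $\mathcal B_0\setminus\mathcal B_1$ |
| (iv) | $(-1)^{\lfloor t/2\rfloor}$ | $p=2$, $d\ge2$ | $2^{2d-1}$ | $\mathcal B_{d-1,1}$ |

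*Proof.* We have $\hat\alpha(\xi)=\sum_t\alpha(p^{a-d}t)\,\omega_{p^d}^{-\xi t}$. In (i)–(iii), the listed value has period $p$ in $t$. So the sum vanishes unless $p^{d-1}\mid\xi$, and in that case it is $p^{d-1}$ times a DFT of length $p$. This DFT is a geometric sum, a Gauss sum, or $1\pm\omega_4$, which gives the listed values.

In (iv), the sum equals
$$
(1+\omega_{2^d}^{-\xi})\sum_{t\in\mathbb Z_{2^{d-1}}}(-1)^t\omega_{2^{d-1}}^{-\xi t}.
$$
The second factor is $2^{d-1}$ on $\mathcal B_{d-1,1}$ and zero elsewhere. On that band, the first factor is $1\pm\omega_4$. ∎

## VI. Perfect Sequences Derived from the Framework

### A. Alphabets Prime to $p$

***Construction 2.*** Let $p$ be an odd prime and $a=2$. Put
$$
h=\frac{p^2+1}{2},\qquad m'=\frac{p^3+p^2+p-1}{2},\qquad m=m'(p+1)(p^2+p+1)h.
$$
Then $p\nmid m$. Let $A,B,H$ be the subgroups of $\mathbb Z_m$ of orders $p+1$, $p^2+p+1$ and $h$. These orders are pairwise coprime, so the three subgroups form a direct product $Y=A\times B\times H$. Let $C$ be the subgroup of order $p^2+1$. It is generated by $H$ and the involution of $A$.

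*Lemma 2* with $\kappa=2$ supplies three sparse perfect sequences:

- $g_A$ of weight $p$, supported on $A\setminus\{0\}$;
- $g_B$ of weight $p^2$, supported on $B\setminus\Lambda$, where $\Lambda$ is a $(p^2+p+1,p+1,1)$ difference set in $B$;
- $g_C$ of weight $p^2$, supported on $C\setminus\{0\}$.

Write $P=P_1$. We use translates of three types of pieces.

- *Type I:* the constant $1$ on $P\times\{0\}$. Its band is $\mathcal B_1$.
- *Type II:* the product of *Lemma 3*(iii) and $g_A$, supported on $(P\setminus\{0\})\times(A\setminus\{0\})$. Its band is $\mathcal B_0\setminus\mathcal B_1$.
- *Type III:* $g_B$ or $g_C$, placed at a single value of $x$. It is full.

We partition $P\times Y$ into supports of such pieces in two ways.

*Pattern 1.* Exactly $p+1$ translates of $\Lambda$ contain $0$. Index them as $\Lambda_\alpha$, $\alpha\in A$. By the difference set property, every nonzero $\beta\in B$ lies in exactly one of them. Put
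$$
W=\{(\alpha,\beta)\in A\times B:\beta\notin\Lambda_\alpha\}.
$$
Fixing $\alpha$ cuts $W$ into $p+1$ translates of $B\setminus\Lambda$. Fixing $\beta\ne0$ cuts it into $p^2+p$ translates of $A\setminus\{0\}$. For each $\theta\in H$, proceed as follows.

- Cover $\{0\}\times W\times\{\theta\}$ by $p+1$ pieces of Type III.
- Cover $(P\setminus\{0\})\times W\times\{\theta\}$ by $p^2+p$ pieces of Type II.
- Place a piece of Type I over each of the $(p+1)^2$ points of $(A\times B)\setminus W$.

*Pattern 2.* Proceed as follows.

- For each $\beta\in B\setminus\Lambda$ and $\theta\in H$, place a piece of Type II on $(P\setminus\{0\})\times(A\setminus\{0\})\times\{(\beta,\theta)\}$.
- The rest of $P\times A\times(B\setminus\Lambda)\times H$ is a disjoint union of sets $\{(x,\alpha)\}\times(B\setminus\Lambda)\times\{\theta\}$. Cover them by pieces of Type III.
- The set $A\times\Lambda\times H$ is a union of $(p+1)^2/2$ cosets $y+C$. For each coset, place a piece of Type I on $P\times\{y\}$. Then place a piece of Type III on $\{x\}\times(y+(C\setminus\{0\}))$ for every $x\in P$.

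***Theorem 3.*** For every odd prime $p$, with $m$ as in *Construction 2*, there is a perfect $m^2$-phase sequence of length $p^2m^2$. In particular, $p^2$ divides its length and $p$ does not divide its alphabet size.

*Proof.* In Pattern 1, Type I pieces outnumber Type II pieces by
$$
e_1=h\big((p+1)^2-(p^2+p)\big)=(p+1)h.
$$
In Pattern 2, Type II pieces outnumber Type I pieces by
$$
e_2=p^2h-\frac{(p+1)^2}{2}=\frac{p^4-2p-1}{2}>0.
$$
Their sum is
$$
e_1+e_2=\frac{p^4+p^3+p^2-p}{2}=pm',
$$
which is exactly the number of cosets of $P\times Y$ in $X$.

Use Pattern 1 on $e_2$ of these cosets and Pattern 2 on the other $e_1$. The total numbers of Type I and Type II pieces are then equal. Join them in pairs, in any order. Each pair is a full piece, so $X$ is partitioned into supports of full pieces.

Every nonzero entry lies in $\mu_{2v}$ for some $v\in\{p+1,\,p^2+p+1,\,p^2+1\}$. Each such $v$ divides the even number $m$, so $2v\mid m^2$. The result follows from *Lemma 1*. ∎

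***Example 2.*** For $p=3$ we have $e_1=20$, $e_2=37$ and $m=4940$. This gives a perfect sequence of length $9\cdot4940^2$ whose alphabet contains no primitive cube root of unity.

### B. Lengths Divisible by an Arbitrary Prime Power

***Construction 3.*** Let $p$ be any prime, $a\ge3$ and $e=\lceil a/2\rceil$. For $0\le d<e$, put $q_d=p^{a-2d}$, and let
$$
L=\operatorname{lcm}_{0\le d<e}(q_d+1),\qquad m=L\sum_{d=0}^{e-1}p^d(q_d+1).
$$
Both factors of $m$ are prime to $p$.

Let $Y\le\mathbb Z_m$ be the subgroup of order $L$, and let $Y_d\le Y$ be the subgroup of order $q_d+1$. Distribute the cosets of $Y$ so that $p^d(q_d+1)$ of them are assigned to level $d$. The cosets at level $d$ split into $p^dL$ cosets $y+Y_d$. For each of these, make two cuts.

- Cut $\mathbb Z_{p^a}\times\{y\}$ into $p^{a-e}$ translates of $P_e\times\{0\}$, called *columns*.
- Cut $\mathbb Z_{p^a}\times(y+(Y_d\setminus\{0\}))$ into $p^{a-d}$ translates of $P_d\times(Y_d\setminus\{0\})$, called *$d$-slots*.

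There is one exception. If $q_d=2$, then $p=2$, $a$ is odd and $d=e-1$. In this case, cut the second set into translates of $P_e\times\{0\}$ instead, and call these the $d$-slots. Their number is again $2\cdot2^{a-e}=2^{a-d}$.

In total, $X$ is partitioned into $S=p^aL$ slots at each level $0\le d<e$, together with $p^{a-e}L(p^e-1)/(p-1)$ columns.

***Theorem 4.*** For every prime $p$ and every $a\ge3$, there is a perfect $n$-phase sequence of length $N=p^am^2$, with $m$ as in *Construction 3*, such that
$$
v_p(N)=a,\qquad v_p(n)=\begin{cases}2,&p=2\text{ and }a\text{ odd};\\1,&\text{otherwise}.\end{cases}
$$

*Proof.* We first determine which pieces the slots and columns support.

*Slots.* If $q_d\ge3$, then *Lemma 2* gives a sparse perfect sequence of weight $q_d$ supported on $Y_d\setminus\{0\}$. Its nonzero entries have order prime to $p$. For $d=0$, this shows that each $0$-slot supports a full piece.

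For $d\ge1$, multiply this sequence by *Lemma 3*(i). Since $p^{2d}q_d=p^a$, each $d$-slot supports a piece with band $\mathcal B_{d,j}$, for any $j$ we choose. If $q_d=2$, the same conclusion follows from *Lemma 3*(ii) and (iv) applied on $P_e$, because $2e-1=a$.

*Columns.* If $a$ is odd, each column supports a piece with band $\mathcal B_{e-1}$, by *Lemma 3*(ii). If $a$ is even, any $p$ columns together support such a piece: give them the bands $\mathcal B_{e,j}$, $j\in\mathbb Z_p$, by *Lemma 3*(i). In both cases the columns are exactly covered by
$$
V_{e-1}=p^{e-1}L\,\frac{p^e-1}{p-1}
$$
pieces with band $\mathcal B_{e-1}$.

*Joining.* We prove the following claim by downward induction on $d=e-1,\dots,0$. The columns and all slots of level greater than $d$ are exactly covered by $V_d$ pieces with band $\mathcal B_d$, where
$$
p^d\mid V_d,\qquad (p-1)V_d\le S. \tag{5}
$$
The claim holds for $d=e-1$, because $2e-1\le a$.

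Suppose it holds for some $d\ge1$. Join each of the $V_d$ pieces with $p-1$ of the $d$-slots, given the bands $\mathcal B_{d,1},\dots,\mathcal B_{d,p-1}$. By (5), there are enough slots. The number of unused $d$-slots is $S-(p-1)V_d$, which is divisible by $p$. Join these in groups of $p$, using all the bands $\mathcal B_{d,j}$ in each group.

Every resulting piece has band $\mathcal B_{d-1}$, and their number is
$$
V_{d-1}=V_d+\frac{S-(p-1)V_d}{p}=\frac{V_d+S}{p}.
$$
This is divisible by $p^{d-1}$. Moreover,
$$
(p-1)V_{d-1}\le\frac{S+(p-1)S}{p}=S,
$$
so the claim holds for $d-1$.

At $d=0$, the $V_0$ full pieces and the $S$ slots of level $0$ partition $X$, and *Lemma 1* applies. The only roots of unity of $p$-power order used are those in $\mu_p$, or those in $\mu_4$ when $p=2$ and $a$ is odd. Since $p\nmid m$, the stated valuations follow. ∎

***Corollary 1.*** Let $p$ be a prime and $a\ge1$, with $p^a\notin\{4,8\}$. Condition (1) at $p$ holds for all perfect polyphase sequences with $v_p(N)=a$ if and only if $a=1$.

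*Proof.* Use *Theorem 1* for $a=1$, *Theorem 3* for $a=2$, and *Theorem 4* for $a\ge3$. ∎

***Example 3.*** The value of $m$ in *Construction 3* was chosen to simplify the counting, and smaller values can work. Take $p=2$, $a=4$ and $m=5$. The sequence $(0,\omega_3,\omega_3^2,\omega_3^2,\omega_3)$ is perfect of weight 4. Partition $\mathbb Z_{16}\times\mathbb Z_5$ into four columns covering $\mathbb Z_{16}\times\{0\}$ and eight $1$-slots.

Two columns, with bands $\mathcal B_{2,0}$ and $\mathcal B_{2,1}$, and one slot, with band $\mathcal B_{1,1}$, form a full piece. Do this twice. The other six slots form three more full pieces, in pairs. *Lemma 1* now gives a perfect 150-phase sequence of length 400.

***Remark 2.*** Table I compares some of our sequences with Conjecture 1. The first three lengths have only two prime divisors. Hence the theorem of Duc and Schmidt [7] for prime-power lengths does not extend to lengths with two prime divisors.

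**Table I.** Some perfect sequences excluded by Conjecture 1.

| Length $N$ | Alphabet size $n$ | Conjectured divisor of $n$ | Source |
|---|---|---|---|
| $400$ | $150$ | $20$ | Example 3 |
| $432$ | $48$ | $36$ | Theorem 2, $p=3$ |
| $21952$ | $448$ | $392$ | Theorem 2, $p=7$ |
| $9\cdot4940^2$ | $4940^2$ | $3\cdot4940$ | Theorem 3, $p=3$ |

## VII. Conclusions

We have disproved Mow's conjecture by interleaving SCSs with complementary bands (*Theorem 2*). The conjectured condition holds at primes dividing the length exactly once (*Theorem 1*). It fails at every higher prime power except possibly 4 and 8, and the gap between $v_p(n)$ and $\lceil v_p(N)/2\rceil$ is unbounded at every prime (*Theorems 3* and *4*).

We have not decided the cases $p^a=4$ and $p^a=8$. Also, all our sequences satisfy $N\le n^2$, because a smaller power of $p$ in the alphabet size is paid for by other primes. They therefore do not decide the weaker conjecture that $n^2$ is the largest length of a perfect $n$-phase sequence.
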